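\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{An Asymptotically Free Completion of the Chiral Quark Sigma Model for All Coupling Ratios and Any Number of Flavours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral linear $\sigma$ model with quarks and gluons is perturbatively asymptotically free only for a window of flavour numbers, a small ratio of Yukawa to gauge coupling, and a tuned meson self coupling. We show that heavy fields remove all three restrictions. For any numbers of colours, flavours and colour singlet mesons we give a renormalizable, asymptotically free theory that yields, at low energy, arbitrary Yukawa matrices and an arbitrary positive quartic potential. Only the overall strength of the couplings has to be weak. Chiral symmetry is preserved, every extra field is massive, and the vacuum is the absolute minimum of the tree potential. Asymptotic freedom and the matching hold to any finite loop order. Weakly coupled Yukawa theories without gauge fields are completed in the same way.
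\end{abstract}
\maketitle

\section{Introduction}

The linear $\sigma$ model with quarks realizes chiral symmetry with renormalizable interactions, but its Yukawa coupling $g_y$ has a Landau pole. Soni~\cite{soni} pointed out that gluons can remove the pole. With six flavours and $\rho=g_y^2/g_3^2<1/12$, the one-loop Yukawa coupling falls faster than the colour coupling $g_3$. The mechanism goes back to Cheng, Eichten and Li~\cite{cel}; see also Ref.~\cite{hkkn}.

This cure has three limitations. The pole returns for $\rho>1/12$. For $n$ colours the number of flavours must obey $n+9/(2n)<f<11n/2$~\cite{gies}, which excludes the two flavour model. Finally, a positive self coupling must lie on a single trajectory~\cite{hds}. (Further trajectories, with nonpolynomial potentials, are found by functional methods in Ref.~\cite{gies}.)

Many larger theories that are asymptotically free in all couplings have since been built~\cite{giss,hrz,psv,prs,csw}. These works start from a model and ask which of its couplings are allowed. The recent paper of Ragin~\cite{ragin} is closest to our purpose. It proposes an $SU(2)$ parent for one-component $\phi^4$ theory, with a tuned, asymptotically free one-loop trajectory and a stable tree vacuum. We are not aware of a completion that reaches arbitrary Yukawa matrices and quartic potentials.

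We construct one here. The parent theory is supersymmetric in its dimensionless couplings, which makes its ultraviolet behaviour easy to control. Supersymmetry is broken softly at a scale $M$ and leaves no light remnant. The Yukawa and quartic couplings of the $\sigma$ model are encoded entirely in \emph{mass parameters} of the parent, so they play no part in its asymptotic freedom.

Several ingredients are borrowed. The Higgsing of the colour group is that of Seiberg's magnetic theory~\cite{seiberg}, which has an asymptotically free region in its gauge and Yukawa couplings~\cite{gfm}. Batra \emph{et al.}~\cite{batra} used an extra asymptotically free gauge group to allow larger Yukawa and quartic couplings. Yukawa couplings from mixing with heavy fermions are due to Froggatt and Nielsen~\cite{fn}. What we add is a meson sector that reaches every set of couplings, together with a proof that the whole construction works.

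\section{The Chiral Quark Sigma Model (with Heavy Partners)}

We take colour group $SU(n)$, $f$ left handed quarks $\psi$, $f$ left handed antiquarks $\tilde\psi$, and $s$ real colour singlet mesons $\varphi_a$:
\begin{equation}
{\cal L}={\cal L}_{\rm QCD}+\tfrac12(\partial\varphi)^2-(\varphi_a\,\tilde\psi^Ty_a\psi+{\rm h.c.})-\tfrac12m^2_{ab}\varphi_a\varphi_b-V(\varphi).
\label{low}
\end{equation}
The $y_a$ are complex $f\times f$ matrices and $V$ is a quartic form. We allow $n\ge1$, $f\ge0$ and $s\ge1$. The group $G_F=U(f)\times U(f)\times O(s)$ acts on the fields and the couplings. The model of Ref.~\cite{soni}, in the chiral limit, has $n=3$, $\varphi=(\sigma,\vec\pi)$, $y_a=g_y(1,i\vec\tau)$ on two flavours, $V=\lambda^2(\varphi^2)^2$ and $m^2=-4\lambda^2f_\pi^2$.

The parent is an ${\cal N}=1$ gauge theory with group $SO(N)\times SU(N')$ and gauge couplings $g_1,g_2$. We require
\begin{equation}
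N>4f,\quad N'>n,\quad b_1\equiv2N-2N'-s-6>0,\quad b_2\equiv2N'+n-f-N>0.
\label{ranks}
\end{equation}
One solution is $N=3j$, $N'=2j$ with $j=2f+s+n+3$. With $r=N'-n$, the chiral superfields are
\begin{center}
\begin{tabular}{cccl}
\hline
field & $SO(N)$ & $SU(N')$ & multiplicity\\ \hline
$Q$ & $N$ & $1$ & $N+s$, the columns of a matrix\\
$P,\ \tilde P$ & $N$ & $N',\ \bar N'$ & one each\\
$q,\ \tilde q$ & $1$ & $N',\ \bar N'$ & $f$ each\\
$H,\ \tilde H$ & $1$ & $N',\ \bar N'$ & $r$ each\\
$\Lambda$ & $1$ & $1$ & symmetric $(N+s)\times(N+s)$\\
$z$ & $1$ & $1$ & symmetric traceless $(s+1)\times(s+1)$\\
$z';\ L;\ S,\ \tilde S$ & $1$ & $1$ & $s$;\ \ $r\times r$;\ \ $r\times f$ each\\ \hline
\end{tabular}
\end{center}
There are no gauge anomalies. Kinetic terms are canonical, $|\cdot|$ is the Frobenius norm, and we use units $M=1$.

Put $Z=z+{\bf 1}/(s+1)$, so that $\tr Z=1$, with indices $0$ and $a=1,\dots,s$. Define two $(N+s)\times f$ matrices by
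\[
E^T=({\bf1}_f,i{\bf1}_f,0,0,0)/\sqrt2,\qquad \tilde E^T=(0,0,{\bf1}_f,i{\bf1}_f,0)/\sqrt2 .
\]
For complex $f\times f$ parameters $k_a$, let
\[
K_a=2\re(\tilde E^*k_aE^\dagger+E^*k_a^T\tilde E^\dagger).
\]
This is real, symmetric and traceless. It is supported in the first $4f\le N-1$ rows and columns, and we regard it as a matrix of size $N-1$. For a small parameter $\eta>0$ set
\begin{equation}
{\cal G}(z)=\begin{pmatrix}{\bf1}_{N-1}+\eta Z_{0a}K_a&0\\0&Z\end{pmatrix},\qquad
\tr{\cal G}=N,\qquad \tilde E^T{\cal G}E=\eta Z_{0a}k_a .
\label{gram}
\end{equation}
The superpotential is
\begin{align}
W={}&\tr\Lambda\big(Q^TQ-{\cal G}(z)-\tfrac12\big)+\eta\,z'_aZ_{0a}\nonumber\\
&-\tilde P^TP+\tilde P^TQEq+P^TQ\tilde E\tilde q\nonumber\\
&+h\big[\tr L(\tilde HH-2h^{-2})+S_{\alpha i}\tilde H_\alpha q_i+\tilde S_{\alpha i}\tilde q_iH_\alpha\big].
\label{W}
\end{align}
Denote the scalar components collectively by $\xi$. The soft terms are a gaugino mass $m_\lambda>0$ and
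\begin{align}
V_{\rm soft}&=\sum_{\xi\ne z}|\xi|^2+|\im z|^2+\eta^2\Big[{\cal U}(\re Z)+C_0|z|^2-\sum_a|Z_{0a}|^2\Big],\label{soft}\\
{\cal U}(Z)&=w_{ab}Z_{0a}Z_{0b}+v_{abcd}Z_{ab}Z_{cd}.\nonumber
\end{align}
Here $w$ and $v$ are real symmetric tensors, kept in a bounded set. We fix $C_0$ so large that the quadratic part of the square bracket is at least $|z|^2$. The quadratic part of $V_{\rm soft}$ is then at least $\eta^2|\xi|^2$. Note that $k$, $w$ and $v$ multiply only operators of dimension less than four.

Lastly we replace the whole lagrangian by $\epsilon^{-2}{\cal L}(\epsilon\cdot{\rm fields})$. This multiplies gauge and Yukawa couplings by $\epsilon$ and leaves tree masses unchanged. Each loop costs a factor $\epsilon^2$.

The group $G_F$ acts on the parent as follows. For $q\to\omega q$ and $\tilde q\to\tilde\omega\tilde q$, let $R\in SO(4f)$ be defined by $RE=E\omega$ and $R\tilde E=\tilde E\tilde\omega$. Then $Q\to QR^T$ and $\Lambda\to R\Lambda R^T$, while $S,\tilde S$ transform conjugately to $q,\tilde q$. The factor $O(s)$ rotates the last $s$ columns of $Q$ and the corresponding indices of $\Lambda,z,z'$. The lagrangian is invariant if $k,w,v$ transform like $y,m^2,V$.

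\medskip\noindent{\bf Theorem.} {\it Fix $\hat g>0$, any matrices $\hat y_a$, a quartic form $\hat V$ that is positive for $\varphi\neq0$, and a loop order $\ell$. For all sufficiently small $\kappa$ and $|m^2|/M^2$, the parameters of the parent can be chosen so that:}
\begin{itemize}
\item[(a)] {\it With $\ell$-loop $\beta$ functions, all its dimensionless couplings stay small above $M$ and tend to zero in the ultraviolet.}
\item[(b)] {\it All fields other than those of Eq.~(\ref{low}) have masses of order $M$. Through $\ell$ loops, and up to operators suppressed by powers of $M$, the low energy theory is Eq.~(\ref{low}) with $(g_3,y,V)=(\kappa\hat g,\kappa\hat y,\kappa^2\hat V)$ at the scale $M$.}
\item[(c)] {\it Every element of $G_F$ that leaves Eq.~(\ref{low}) invariant leaves the parent lagrangian invariant.}
\item[(d)] {\it At tree level the absolute minimum of the potential lies in the region described by Eq.~(\ref{low}), and is at $\varphi=0$ when $m^2=0$. The potential with one-loop running parameters is bounded below at every scale above $M$.}
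\end{itemize}
We shall choose $\eta$ first, then $g_1$, $h$ and $m_\lambda$, and finally $\epsilon$, with $\kappa=\epsilon\eta$.

\section{Mean Field Results}

In this section we work at tree level and set $\epsilon=1$.

\subsection{The Potential}

Let $\chi$ stand for all scalars other than $Q,z,H,\tilde H$. Add the $F$ terms of $\Lambda$, $z'$ and $L$ to Eq.~(\ref{soft}) and complete squares, using $\tr{\cal G}=N$. Up to a constant, the full potential is
\begin{align}
V_{\rm tot}&=V_Q+V_H+|\chi|^2+V',\label{split}\\
V_H&=|h\tilde HH-h^{-1}|^2+|\tilde H-H^\dagger|^2,\nonumber\\
V_Q&=V_0+\eta^2\big[{\cal U}(\re Z)+C_0|z|^2\big],\nonumber\\
V_0&=|Q^TQ-{\cal G}|^2+2|\im Q|^2+|\im z|^2.\nonumber
\end{align}
Here $V'$ is the sum of the squares of the other $F$ terms and of the $D$ terms. Both $V'$ and its gradient vanish when $\chi=0$, $\tilde H=H^\dagger$ and $Q$ is real. All the minima found below have these properties, so $V'$ affects only heavy masses, which it can only raise.

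The zeros of $V_H$ are $\tilde H=H^\dagger$, $H^\dagger H=h^{-2}$. They form one $SU(N')$ orbit, with positive Hessian in the normal directions. The unbroken subgroup is colour $SU(n)$, and $g_3=g_2$.

Consider next a zero of $V_0$. Both $Q$ and $z$ are real, and ${\cal G}=Q^TQ$ is nonnegative with rank at most $N$. Hence $Z\ge0$ and $|Z_{0a}|\le\frac12$. For small $\eta$ the upper block of ${\cal G}$ is then positive and has rank $N-1$. This leaves rank one for $Z$, so that
\begin{equation}
Z=xx^T,\quad |x|=1,\qquad
Q=O\begin{pmatrix}({\bf1}+\eta Z_{0a}K_a)^{1/2}&0\\0&x^T\end{pmatrix},\quad O\in O(N).
\label{zeros}
\end{equation}
These points form a compact manifold ${\cal M}_\eta$. The group $O(N)$, a symmetry of the lagrangian, acts freely on it, with quotient $\mathbb{RP}^s=\{\pm x\}$. In particular $SO(N)$ is completely broken.

On ${\cal M}_\eta$ the differential of $Q^TQ-{\cal G}$ maps onto all symmetric matrices. Indeed, $\delta Q$ produces every symmetric form that vanishes on $\ker Q\times\ker Q$, and $\ker Q=x^\perp$. A traceless $\delta z$ has an arbitrary restriction to $x^\perp\times x^\perp$. It follows that the Hessian of $V_0$ is positive in all directions normal to ${\cal M}_\eta$.

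There are no competing minima far away. We have
\[
|Q|^2\le N+\sqrt{(N+s)V_0}+V_0,\qquad |Z|\le|Q|^2+\sqrt{V_0},
\]
so the sublevel sets of $V_0$ are bounded uniformly in $\eta$. The bracket in $V_Q$ is bounded below. An absolute minimum of $V_Q$ therefore has $V_0=O(\eta^2)$, and approaches ${\cal M}_0$ as $\eta\to0$.

Fix a thin tubular neighbourhood of ${\cal M}_0$. For small $\eta$, $V_Q$ is strictly convex on each normal fibre. It has a unique minimum there, which depends smoothly on the base point and on $\eta,k,w,v$. This minimum is real, since $V_Q$ is invariant under complex conjugation. It is within $O(\eta^2)$ of ${\cal M}_\eta$, since the gradient of $V_Q$ on ${\cal M}_\eta$ is $O(\eta^2)$. We call the set of these minima the valley.

Write $x=(\sqrt{1-\phi^2},\phi)$, and note that $|z|^2$ is constant on ${\cal M}_\eta$. The potential along the valley is a smooth function on $\mathbb{RP}^s$:
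\begin{equation}
V_{\rm eff}={\rm const}+\eta^2\big[(1-\phi^2)\,w(\phi)+v(\phi)+O(\eta)\big].
\label{veff}
\end{equation}
Here $w(\phi)$ and $v(\phi)$ are the quadratic and quartic forms of $w$ and $v$. By smoothness the error estimate also holds for derivatives.

\subsection{The Spectrum}

The element $\iota=({\bf1},-{\bf1},-{\bf1})$ of $G_F$ leaves $k,w,v$ unchanged and sends $\phi$ to $-\phi$. Thus $V_{\rm eff}$ is even and $\phi=0$ is stationary. We expand about this point. It lies in the fibre over $Q=({\bf1}_N,0)$, where the action of $G_F$ is undone by a rotation in $SO(N)$. It is therefore invariant, up to a gauge transformation, under every element of $G_F$ that preserves $k,w,v$. For $\iota$ this gives
\begin{equation}
\tilde E^TQ^TQE=0\qquad\hbox{at }\phi=0.
\label{nomass}
\end{equation}

The only massless vectors are the gluons. By the preceding subsection, all scalars other than the $s$ fields $\phi$ are massive or eaten. The gluinos have mass $m_\lambda$. Because $\chi=0$, the remaining fermions fall into three blocks that do not mix.

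\begin{description}
\item[(i) The $Q$ block.] The fermions in $(Q,z)$ couple to those in $(\Lambda,z')$ and to the $SO(N)$ gauginos. The mass matrix has the form
\[
\begin{pmatrix}0&J^T\\J&*\end{pmatrix},
\]
and is nonsingular if $J$ is invertible. Up to nonzero factors, $J$ sends $(\delta Q,\delta z)$ to three things: $\delta(Q^TQ-{\cal G})$, the $\delta Z_{0a}$, and the components along the gauge orbit. Drop these factors and set $\eta=0$. The first map is onto, and its kernel is spanned by the gauge directions and the $s$ directions $\delta\phi$. The other two maps together are a bijection on this kernel. So $J$ is invertible, and remains so for small $\eta>0$.

\item[(ii) The $H$ block.] The fermions in $(H,\tilde H)$ couple in the same way to those in $L$ and to the broken $SU(N')$ gauginos. The map $\delta(\tilde HH)$ is onto. Its kernel has dimension $2N'r-r^2=N'^2-n^2$, and so consists exactly of the broken gauge directions. This block is also massive.

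\item[(iii) The quark block.] In the $r$ broken directions of $SU(N')$, $S$ couples only to $q$ and $\tilde S$ only to $\tilde q$, while $P$ pairs with $\tilde P$. All of these are massive. In the $n$ colour directions, eliminating the massive pair gives $P=QEq$ and $\tilde P=Q\tilde E\tilde q$, and leaves the bilinear
\begin{equation}
\tilde q^T\big(\tilde E^TQ^TQE\big)q .
\label{seesaw}
\end{equation}
By Eq.~(\ref{nomass}) there are exactly $f$ massless flavours.
\end{description}
The light fields are thus precisely those of Eq.~(\ref{low}).

\subsection{The Couplings}

At $\eta=0$ the direction $\delta\phi$ is orthogonal to the gauge orbit, and $|\partial Q|^2+|\partial z|^2=(1+2)(\partial\phi)^2$. The canonical meson is therefore $\varphi=(\sqrt6+O(\eta))\phi$. The kinetic matrix of the light quarks is ${\bf1}+E^\dagger Q^\dagger QE=2+O(\eta)$, and likewise for the antiquarks. We normalize all fields with positive square roots of their kinetic matrices, which respects $G_F$.

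Along the valley, Eq.~(\ref{gram}) gives $\tilde E^TQ^TQE=\eta\,x_0\phi_ak_a+O(\eta^2)$. From Eqs.~(\ref{veff}) and (\ref{seesaw}) we read off
\begin{equation}
\frac{y_a}{\eta}=\frac{k_a}{2\sqrt6}+O(\eta),\qquad
\frac{m^2}{\eta^2}=\frac w3+O(\eta),\qquad
\frac{V(\varphi)}{\eta^2}=\frac{v(\varphi)-\varphi^2w(\varphi)}{36}+O(\eta).
\label{match}
\end{equation}
The right hand sides are smooth in $(\eta,k,w,v)$. At $\eta=0$ they define an invertible linear map of $(k,w,v)$. By the implicit function theorem, for small $\eta$ there is a locally unique choice of $(k,w,v)$ near $(2\sqrt6\,\hat y,\,0,\,36\hat V)$ for which, exactly,
\[
y=\eta\hat y,\qquad m^2=0,\qquad V=\eta^2\hat V .
\]
The Jacobian is invertible there, so any sufficiently small $m^2$ is reached too. We also set $g_2=\eta\hat g$.

Take $m^2=0$. Near $\phi=0$ we have
\[
\eta^{-2}\big[V_{\rm eff}-V_{\rm eff}(0)\big]=\hat V(\varphi)+O(\phi^6),
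\]
uniformly in $\eta$. This is positive in a fixed punctured neighbourhood of $\phi=0$. On the rest of $\mathbb{RP}^s$ the left hand side tends uniformly to $36\hat V(\phi)$, which is bounded away from zero there. Hence for small $\eta$ the point $\phi=0$ is the absolute minimum of $V_{\rm tot}$, and is unique up to symmetry. For small $m^2\ne0$ the absolute minimum stays close to it, by compactness.

This proves the tree level parts of (b) and (d), and we now fix $\eta$. None of the conditions imposed so far involves $g_1$, $h$ or $m_\lambda$. We are free to spend these on the ultraviolet.

\section{Beyond Mean Field Theory: Asymptotic Freedom and Stability}

We restore $\epsilon$ and use a mass independent, supersymmetric scheme, in which masses and soft terms do not enter the running of dimensionless couplings. A dot denotes $d/d\tau$, where $\tau=\epsilon^2\ln(\mu_R/M)/8\pi^2$.

\subsection{The Dimensionless Couplings}

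Write the cubic part of $W$ as $\frac16Y^{ijk}\xi_i\xi_j\xi_k$. Put $p=|Y|^2$ and $u=g_1^2+g_2^2+p$. The nonrenormalization theorem and the standard one-loop coefficients~\cite{martin} give, at any fixed loop order,
\begin{equation}
\frac{dg_i^2}{d\tau}=-g_i^4\big[b_i+O(\epsilon^2u)\big],\qquad
\dot Y=\gamma\cdot Y,\qquad
\gamma=\tfrac14YY^\dagger-\sum_ig_i^2C_i+O(\epsilon^2u^2).
\label{rg}
\end{equation}
Here $C_i$ are the quadratic Casimirs, $(YY^\dagger)^i_j=Y^{ikl}Y^*_{jkl}$, and $\gamma\cdot Y$ is the sum of the actions of $\gamma$ on each index. We give index $1$ to the vector of $SO(N)$ and $\frac12$ to the fundamental of $SU(N')$. Then
\[
b_1=3(N-2)-(N+s)-2N',\qquad b_2=3N'-r-f-N,
\]
which are the positive numbers of Eq.~(\ref{ranks}).

Split $Y=Y_1+Y_2$. The part $Y_1$ consists of the vertices with two $SO(N)$ vectors. The part $Y_2$ consists of those proportional to $h$, each of which has a fundamental and an antifundamental of $SU(N')$. Since $\gamma$ commutes with the gauge group, the flow preserves this split. For $p_i=|Y_i|^2$, Eq.~(\ref{rg}) and $\|YY^\dagger\|\le p$ give
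\begin{equation}
\frac{\dot p_i}{p_i}\le\tfrac32p-c_ig_i^2+O(\epsilon^2u^2),\qquad c_1=2(N-1),\quad c_2=2\Big(N'-\frac1{N'}\Big).
\label{pflow}
\end{equation}
The condition $b_1>0$ implies $N\ge N'+4\ge n+5$. Therefore
\[
c_1-b_1=2N'+s+4\ge4,\qquad c_2-b_2=N+f-n-2/N'\ge4 .
\]

Let $0<\theta\le1/5$. Take $g_1$ large enough and $h$ small enough that $p_i(0)\le\theta g_i^2(0)$ for both $i$. We claim that, for small $\epsilon$ and all $\tau\ge0$,
\begin{equation}
\frac{d}{d\tau}\frac1{g_i^2}\ge\frac{b_i}2,\qquad
p_i(\tau)\le2p_i(0)\left(\frac{g_i^2(\tau)}{g_i^2(0)}\right)^{c_i/b_i}.
\label{boot}
\end{equation}
Suppose this holds up to some $\tau_1$. On that interval $u$ and $\int u^2d\tau$ are bounded independently of $\epsilon$ and $\tau_1$, and
\begin{equation}
\int p\,d\tau\le\sum_i\frac{4p_i(0)}{(c_i-b_i)\,g_i^2(0)}\le2\theta .
\label{int}
\end{equation}
By Eqs.~(\ref{rg}) and (\ref{pflow}), the quantity $\ln p_i-(c_i/b_i)\ln g_i^2$ has grown by at most $3\theta+O(\epsilon^2)$. For small $\epsilon$ this is less than $\ln2$. The first inequality in Eq.~(\ref{boot}) is also strict for small $\epsilon$. Neither can fail at $\tau_1$, and the claim follows by continuity.

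Thus $g_i^2\sim1/(b_i\tau)$, and the superpotential couplings vanish faster still. The gaugino Yukawa couplings and all the quartic couplings are fixed by $g_i$ and $Y$ through supersymmetry. This proves (a). The conditions on $g_1$ and $h$ are inequalities, so no tuning is involved.

\subsection{The Running Potential}

The supersymmetric quartic potential is nonnegative but has flat directions. We must check that the soft terms lift them at every scale. Let $\mu$ be the mass matrix in $W$, let $m_i$ be the gaugino masses, and write
\[
V_{\rm soft}=\xi^\dagger{\cal H}\xi+2\re\big(\tfrac16{\cal T}\xi^3+\tfrac12{\cal B}\xi^2+\hbox{linear}\big).
\]
Initially ${\cal T}=0$, and ${\cal B}$ involves only the gauge singlet $z$. For a semisimple gauge group the one-loop equations~\cite{martin} have the form
\begin{align}
\dot m_i&=-b_ig_i^2m_i,\qquad \dot\mu=\gamma\cdot\mu,\nonumber\\
\dot{\cal T}&=\gamma\cdot{\cal T}+\Gamma\cdot Y,\qquad \Gamma=\tfrac12{\cal T}Y^\dagger+2\sum_ig_i^2C_im_i,\nonumber\\
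\dot{\cal H}&=O\Big(p|{\cal H}|+|{\cal T}|^2+\sum_ig_i^2|m_i|^2\Big),\nonumber\\
\dot{\cal B}&=\gamma\cdot{\cal B}+O\Big(p|{\cal B}|+|{\cal T}||Y||\mu|+\sum_ig_i^2|m_i||\mu|\Big).\label{softrg}
\end{align}
In this subsection all implied constants are independent of $g_1,h,m_\lambda$ and $\tau$. We take $m_\lambda\le1$.

The first equation gives $\int g_i^2|m_i|\,d\tau=m_\lambda/b_i$. The gauge part of $\gamma$ is nonpositive, so Eq.~(\ref{int}) keeps $|\mu|$ bounded. The equation for ${\cal T}$ is solved by ${\cal T}={\cal A}\cdot Y$, where the gauge invariant matrix ${\cal A}$ obeys
\[
\dot{\cal A}=[\gamma,{\cal A}]+\Gamma,\qquad {\cal A}(0)=0 .
\]
The Casimirs drop out of the commutator. In the equation for ${\cal B}$ they annihilate ${\cal B}(0)$ and can only decrease $|{\cal B}-{\cal B}(0)|$. Gronwall's inequality and Eq.~(\ref{int}) now give, for all $\tau$,
\begin{equation}
|{\cal A}|=O(m_\lambda),\qquad |{\cal H}-{\cal H}(0)|+|{\cal B}-{\cal B}(0)|=O(\theta+m_\lambda).
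\label{softbound}
\end{equation}

With $F=\partial W$, the cubic term is $\frac16{\cal T}\xi^3=({\cal A}^T\xi)\cdot(F-\mu\xi-{\rm const})$. Completing the square,
\[
|F|^2+2\re\tfrac16{\cal T}\xi^3\ge-\big(|{\cal A}|^2+2|{\cal A}||\mu|\big)|\xi|^2-(\hbox{a term linear in }|\xi|).
\]
The initial quadratic soft terms are at least $\eta^2|\xi|^2$. Choose $\theta$ and $m_\lambda$ to be sufficiently small multiples of $\eta^2$. At every scale the potential is then at least $\frac12\eta^2|\xi|^2$, less a term of at most linear growth. This completes (d).

\subsection{Loop Corrections to the Matching}

We use the decoupling theorem~\cite{ac,weinberg}. At each order of perturbation theory, amplitudes of light fields well below the heavy masses are those of a renormalizable theory with the unbroken symmetries, up to power corrections. Its parameters are obtained by expanding diagrams in the light masses and momenta. They are smooth in the parameters of the parent as long as the heavy masses are nonzero.

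Here the unbroken symmetries always include colour, quark number and $\iota$. Quark number forbids Majorana terms, and $\iota$ forbids quark masses and odd powers of $\varphi$. The low energy theory is therefore of the form (\ref{low}), apart from a vacuum angle that is invisible in perturbation theory.

With $X=(g_2,k,w,v)$, its parameters at the scale $M$ are
\[
\big(g_3/\epsilon,\ y/\epsilon,\ m^2,\ V/\epsilon^2\big)=\Pi_0(X)+\epsilon^2\Pi_1(X)+\dots+\epsilon^{2\ell}\Pi_\ell(X).
\]
The map $\Pi_0$ is the tree level matching. We showed that its Jacobian is invertible at the tree level solution $X_0$. Put $X=X_0+\epsilon^2X_1+\dots+\epsilon^{2\ell}X_\ell$. At order $\epsilon^{2j}$ the matching condition is a linear equation for $X_j$ with this Jacobian as its matrix, and so has a unique solution. For small $\epsilon$ the shifts do not disturb the estimates of this section. This proves (b), with $\kappa=\epsilon\eta$.

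Each $\Pi_j$ is covariant under $G_F$. By uniqueness, $X$ is invariant under every element that fixes the target couplings. This proves (c) and completes the proof of the theorem.

\section{The Wavefunction Renormalization of the Mesons}

In the model without heavy fields, the meson wavefunction renormalization vanishes at the Landau pole when $\rho>1/12$. This was read in Ref.~\cite{soni} as a sign of compositeness.

In the parent, at leading order in $\eta$, two thirds of the norm of the light meson lies in the singlet $z$ and one third in $Q$. The field $z$ has no cubic coupling in $W$ and no gauge charge. Its anomalous dimension is therefore zero to all orders. For the other gauge singlets, Eq.~(\ref{rg}) bounds the anomalous dimension by $p/4+O(\epsilon^2u^2)$. This is integrable, so their wavefunction renormalizations have finite, nonzero ultraviolet limits. A value $\rho>1/12$ at low energy thus does not force the mesons to be composite.

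\section{Remarks}

\begin{enumerate}
\item For $n=3$, $f=2$ and $s=4$, Eq.~(\ref{ranks}) is satisfied by $SO(12)\times SU(6)$, with $b_1=2$ and $b_2=1$. This one parent covers the two flavour $\sigma$ model for every $\rho$ and every positive ratio of self coupling to $g_y^2$. For six flavours one may take $SO(25)\times SU(15)$. Three colours with $f\ge17$, where $g_3$ itself has a Landau pole, are covered as well.

\item The same proof completes any theory of $f$ Weyl fermions and $s$ real scalars without gauge fields, with couplings $\frac12\varphi_a\psi^Ty_a\psi$ and positive $V$. Delete $SU(N')$ and the fields $H,\tilde H,L,S,\tilde S,\tilde P,\tilde q$. Replace the last two lines of Eq.~(\ref{W}) by
\[
-\tfrac12P^TP+P^TQEq,
\]
and take $K_a=2\re(E^*k_aE^\dagger)$ with $k_a$ symmetric. Since $E^TE=0$, we have $E^T{\cal G}E=\eta Z_{0a}k_a$. The symmetry $\iota$ becomes $q\to iq$, $\phi\to-\phi$, and Eq.~(\ref{match}) is unchanged. The conditions are $N>2f$ and $b_1=2N-s-7>0$, and now $c_1-b_1=s+5$. The case $f=0$ gives every positive multicomponent $\phi^4$ theory.

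\item The construction does not need $V$ to be a sum of squares. The function ${\cal U}$ has to be positive only on the rank one matrices $xx^T$ with $\phi\ne0$, and there it reduces to the quartic form itself.

\item Our results are perturbative, and do not amount to a nonperturbative construction of the parent. The allowed range of $\kappa$ depends on $(\hat g,\hat y,\hat V)$ and $\ell$, and we have not estimated it. In particular we claim nothing for the large values of $g_y$ used in hadron phenomenology. The smallness of $m^2/M^2$ is a tuning, as is usual for elementary scalars. Coloured light scalars and product gauge groups at low energy are not treated.
\end{enumerate}

\section{Conclusion}

\begin{itemize}
\item At weak coupling, the chiral $\sigma$ model with quarks and gluons has an asymptotically free completion for any number of flavours, any Yukawa matrices and any positive quartic potential.
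\item The completion preserves the chiral symmetry, leaves no extra light field, and has a stable tree level vacuum. Its asymptotic freedom and its matching to the $\sigma$ model hold to any finite loop order.
\item One parent serves for all coupling ratios of a given low energy field content, because the meson couplings are set by its mass parameters.
\end{itemize}

The bound $\rho<1/12$, the flavour window and the tuned self coupling are therefore consequences of assuming that no heavier fields exist. At weak coupling, asymptotic freedom by itself imposes no relation among the couplings of chirally extended QCD.

\end{document}
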